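# A short proof of the heavy traffic limit for unbalanced generalized processor sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramanan and Reiman proved that the workload of an unbalanced generalized processor sharing (GPS) queue converges in heavy traffic to a reflected diffusion on a face of the orthant. We give a short, self-contained proof. The proposed limit satisfies the GPS fairness inequalities of the $n$th queue up to an error that tends to zero, and these inequalities are stable under such errors. State-space collapse and the identification of the limit therefore follow from a single deterministic estimate.

## 1. Introduction

**Previous results.** Dupuis and Ramanan [3, 4] described GPS by a Skorokhod map and proved that this map is Lipschitz, using the convex-geometric criterion of Dupuis and Ishii [2]. Ramanan [9] introduced the extended Skorokhod map, which is needed for Brownian inputs. Ramanan and Reiman proved the heavy traffic limit in the balanced case in [10], and in general in [11, Theorem 5.7].

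I know of no proof of the general theorem other than that of [11]. In addition to results from [4, 9, 10], it uses:

- an analysis of the fluid model and its invariant manifold;
- a comparison principle, derived from one for Harrison–Reiman reflection maps;
- auxiliary queues with smoothed arrivals, controlled by Peterson's crushing lemma [8];
- a theorem reducing the dimension of the extended Skorokhod map.

**What is new.** We prove the full theorem without these four steps and without quoting any result about reflection maps. We do not begin by showing that the queue approaches the face on which the limit lives. Instead we check that *the limit is an approximate solution of the dynamics of the queue*. This is easy, because the limit lies exactly on that face. One elementary estimate, Lemma 1, then finishes the proof.

Lemma 1 also yields existence, uniqueness and Lipschitz continuity of the map that defines the limit (Section 6). The only external tool is Skorokhod's representation theorem. The argument gives an explicit pathwise error bound, allows any continuous limit of the arrivals, and extends to weighted round robin (Section 7).

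**Borrowed ideas.** The exact fairness inequality is Parekh and Gallager's definition of GPS [7]; see also [1]. Fairness up to an additive error is standard in packet scheduling [5], as is its relation to the distance from GPS [12]. Bounding the difference of two regulators is the strategy of [2, 3, 4], and Lemma 1 can be read as an explicit version of it that tolerates errors. The observation that a large drift dominates a continuous fluctuation also underlies Peterson's lemma. Existence by approximation follows the pattern of [9].

## 2. The theorem

Write $\Sigma v=\sum_i v_i$, $|v|=\sum_i|v_i|$, $\|f\|_\tau=\sup_{t\le\tau}|f(t)|$ and $\iota(t)=t$. Vector inequalities are coordinatewise. The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod space. All limit paths are continuous, and convergence to a continuous path in that space is locally uniform convergence.

### The queue

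There are $J$ classes and two probability vectors $\alpha,\beta$, with $b:=\min_i\beta_i>0$. Some $\alpha_i$ may vanish. The cumulative work arrival process $H$ is a nondecreasing, right-continuous step function with $H(0)=0$ and finitely many jumps in bounded intervals. The unfinished work $U$ and the cumulative service $T$ satisfy

$$U=U(0)+H-T\ge0,\qquad T_i(t)=\int_0^t\alpha_i^{E(r)}\,dr,\qquad E(r)=\{k:U_k(r)=0\}.$$

Here $\alpha_i^E=0$ for $i\in E$, and

$$\alpha_i^E=\alpha_i+\beta_i\lambda_E\quad\text{for } i\notin E,\qquad \lambda_E=\frac{\sum_{k\in E}\alpha_k}{\sum_{k\notin E}\beta_k}.$$

Between arrivals an empty buffer stays empty, so the rates change at most $J$ times. Solving from one change to the next determines $(U,T)$ as a measurable function of $(U(0),H)$.

### The extended Skorokhod map

Let $p$ be a strictly positive probability vector. For $\xi\ge0$, let $d(\xi)$ be the convex cone generated by the vectors $e_k-p$ with $\xi_k=0$, together with $\mathbf 1=(1,\dots,1)$ if $\xi=0$. If there are no generators, $d(\xi)=\{0\}$.

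Let $\psi$ be continuous with $\psi(0)\ge0$. A càdlàg path $\varphi=\psi+\eta\ge0$ solves the *extended Skorokhod problem* (ESP) for $\psi$ if $\eta(0)=0$ and, for all $0\le s<t$,

$$\eta(t)-\eta(s)\in\overline{\mathrm{co}}\bigcup_{r\in(s,t]}d(\varphi(r)),\qquad \eta(t)-\eta(t-)\in d(\varphi(t)). \tag{1}$$

There is exactly one solution, denoted $\bar\Gamma_p(\psi)$. It is continuous and depends continuously on $\psi$. These facts are due to [9], and we reprove them in Proposition 3.

### Statement

Fix a probability vector $\gamma$ of limiting arrival rates; $\Sigma\gamma=1$ is the heavy traffic condition. Put

$$\nu=\gamma-\alpha,\qquad \rho=\max_i\frac{\nu_i}{\beta_i},\qquad \mathcal K=\Big\{i:\frac{\nu_i}{\beta_i}=\rho\Big\},\qquad \mathcal S=\Big\{i:\frac{\nu_i}{\beta_i}<\rho\Big\}.$$

Let $\kappa=\sum_{k\in\mathcal K}\beta_k$ and $p_k=\beta_k/\kappa$ for $k\in\mathcal K$. Let $\mathcal M=\{\xi\ge0:\xi_j=0\text{ for }j\in\mathcal S\}$.

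For a sequence of GPS queues with weights $\alpha,\beta$, define

$$\hat X^n(t)=\frac{U^n(0)+H^n(nt)-\gamma nt}{\sqrt n},\qquad \hat U^n(t)=\frac{U^n(nt)}{\sqrt n},\qquad \hat T^n(t)=\frac{T^n(nt)-\gamma nt}{\sqrt n}.$$

Thus $\hat U^n=\hat X^n-\hat T^n$. For a continuous path $\hat X$ with $\hat X(0)\in\mathcal M$, define

$$\psi_k=\hat X_k+p_k\sum_{j\in\mathcal S}\hat X_j\quad(k\in\mathcal K),\qquad \hat U_{\mathcal K}=\bar\Gamma_p(\psi),\qquad \hat U_{\mathcal S}=0,\qquad \hat T=\hat X-\hat U. \tag{2}$$

**Theorem.** *Suppose $\hat X^n\Rightarrow\hat X$, where $\hat X$ is continuous and $\hat X(0)\in\mathcal M$ almost surely. Then $(\hat U^n,\hat T^n)\Rightarrow(\hat U,\hat T)$.*

Theorem 5.7 of [11] is the case in which $\hat X$ is a Brownian motion with drift, started in $\mathcal M$. The appendix matches the two sets of definitions.

## 3. The estimate

Consider pairs $(u,y)$ of paths on $[0,\tau]$, where $u\ge0$ is càdlàg and $y$ is continuous with $y(0)=0$. We call $x=u-y$ the *input* of the pair.

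**Definition.** Let $\varepsilon\ge0$. The pair is *$\varepsilon$-fair* for the weights $\beta$ if, for all $0\le s<t\le\tau$, the increment $v=y(t)-y(s)$ satisfies:

- **(W)** $\Sigma v\ge0$, with equality if $u\ne0$ throughout $(s,t]$;
- **(F)** if $u_i>0$ throughout $(s,t]$, then $v_i/\beta_i\le v_j/\beta_j+\varepsilon$ for every $j$.

*Fair* means $0$-fair. Condition (W) expresses work conservation. A fair pair remains fair under linear rescalings of time and space.

**Lemma 1.** *Let $(u,y)$ be $\varepsilon$-fair and $(u',y')$ be $\varepsilon'$-fair, with inputs $x$ and $x'$. Then*

$$\|y-y'\|_\tau\le\frac{\|x-x'\|_\tau}{b^2}+\frac{\varepsilon+\varepsilon'}{b}.$$

*Proof.* We use the following observation twice.

> $(*)$ Let $f$ be continuous, with $f\le c$ on a set $Z\ni0$. Suppose $a\ge0$ and $f(t)\le f(s)+a$ whenever $(s,t]$ misses $Z$. Then $f\le c+a$ everywhere.

To see this at time $t$, take $s=\sup(Z\cap[0,t])$.

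Put $\delta=\|x-x'\|_\tau$ and $a=\varepsilon+\varepsilon'$, and let

$$w_i=\frac{y_i-y_i'}{\beta_i},\qquad \bar w=\sum_i\beta_iw_i,\qquad M=\max_i\max_{t\le\tau}|w_i(t)|<\infty.$$

Since $y-y'=(u-u')-(x-x')$ and $u,u'\ge0$, at any given time we have

$$\bar w\le\delta\ \text{ if }u=0,\qquad w_i\le\delta/b\ \text{ if }u_i=0,\qquad -w_j\le\delta/b\ \text{ if }u_j'=0.$$

First take $f=\bar w=\Sigma y-\Sigma y'$ and $Z=\{0\}\cup\{u=0\}$. By (W), $f$ cannot increase over an interval that misses $Z$. So $(*)$ gives $\bar w\le\delta$.

Next take $f=w_i-w_j$ and $Z=\{0\}\cup\{u_i=0\}\cup\{u_j'=0\}$. On $Z$ we have $f\le M+\delta/b$. Let $v,v'$ be the increments of $y,y'$ over an interval that misses $Z$. By (F), the increment of $f$ there is

$$\Big(\frac{v_i}{\beta_i}-\frac{v_j}{\beta_j}\Big)+\Big(\frac{v_j'}{\beta_j}-\frac{v_i'}{\beta_i}\Big)\le a.$$

So $(*)$ gives $w_i-w_j\le M+\delta/b+a$. Averaging over $j$,

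$$w_i=\bar w+\sum_{j\ne i}\beta_j(w_i-w_j)\le\delta+(1-b)\Big(M+\frac\delta b+a\Big)\le(1-b)M+\frac\delta b+a.$$

Exchanging the two pairs gives the same bound for $-w_i$. Hence $bM\le\delta/b+a$. Finally, $|y-y'|=\sum_i\beta_i|w_i|\le M$. ∎

## 4. The queue and the ESP are fair

**Lemma 2.**

(a) *For a GPS queue, $(U,\alpha\iota-T)$ is fair for the weights $\beta$.*

(b) *Let $\varphi=\psi+\eta\ge0$, with $\psi,\eta$ continuous and $\eta(0)=0$. Then $\varphi$ solves the ESP for $\psi$ if and only if $(\varphi,\eta)$ is fair for the weights $p$.*

*Proof.* (a) Let $y=\alpha\iota-T$. Almost everywhere, $\Sigma\dot y=1_{\{U=0\}}$. Also, $\dot y_j/\beta_j$ equals $-\lambda_E\le0$ for every nonempty buffer, and equals $\alpha_j/\beta_j\ge0$ for an empty one. So every nonempty buffer minimizes $\dot y_j/\beta_j$. Integration gives (W) and (F).

(b) For any nonempty set $A$ of nonnegative vectors, we claim that $v\in\overline{\mathrm{co}}\bigcup_{\xi\in A}d(\xi)$ if and only if both of the following hold:

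- (i) $\Sigma v\ge0$, with equality if $0\notin A$;
- (ii) if $\xi_i>0$ for all $\xi\in A$, then $v_i/p_i\le v_j/p_j$ for every $j$.

Taking $A=\varphi((s,t])$ then proves (b), since the jump condition in (1) is automatic for continuous $\eta$.

Let $N=\{k:\xi_k=0\text{ for some }\xi\in A\}$. The hull in question is the cone generated by the vectors $e_k-p$, $k\in N$, together with $\mathbf 1$ if $0\in A$. (A finitely generated cone is closed.) Each generator satisfies (i) and (ii), and hence so does every element of the cone.

Conversely, let $v$ satisfy (i) and (ii). If $0\in A$, then (ii) is void, and we may subtract a nonnegative multiple of $\mathbf 1$ to make $\Sigma v=0$. So in either case assume $\Sigma v=0$. Put $m=\min_k v_k/p_k$ and $a_k=v_k-mp_k\ge0$. Then $\sum_k a_k=-m$, and (ii) gives $a_k=0$ for $k\notin N$. Therefore $v=\sum_{k\in N}a_k(e_k-p)$. ∎

## 5. Proof of the theorem

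Fix $\tau$ and a continuous path $\hat X$ with $\hat X(0)\in\mathcal M$. Define $\psi,\hat U,\hat T$ by (2). Then $\hat T$ is continuous, and $\hat T(0)=0$ because $\hat X(0)\in\mathcal M$.

By Lemma 2(a) and rescaling, the pair

$$\big(\hat U^n,\ -\hat T^n-\sqrt n\,\nu\iota\big)\quad\text{is fair, with input }\hat X^n+\sqrt n\,\nu\iota. \tag{3}$$

We claim that, for some $\varepsilon_n\to0$, the pair

$$\big(\hat U,\ -\hat T-\sqrt n\,\nu\iota\big)\quad\text{is $\varepsilon_n$-fair, with input }\hat X+\sqrt n\,\nu\iota. \tag{4}$$

If $\mathcal S$ is empty, set $\varepsilon_n=0$. Otherwise let $g=\min_{j\in\mathcal S}(\rho-\nu_j/\beta_j)>0$, and set

$$\varepsilon_n=\sup_{0\le s\le t\le\tau}\Big\{\frac{|\hat T(t)-\hat T(s)|}{b}-g\sqrt n\,(t-s)\Big\}\ge0.$$

For any $h>0$, the terms with $t-s\ge h$ are all negative for large $n$. By uniform continuity of $\hat T$, the remaining terms are bounded above by a quantity that tends to $0$ with $h$. So $\varepsilon_n\to0$.

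To prove (4), write $y=-\hat T-\sqrt n\,\nu\iota$ and $\eta=\hat U_{\mathcal K}-\psi$. By Lemma 2(b), $(\hat U_{\mathcal K},\eta)$ is fair for the weights $p$.

*Condition (W).* Since $\Sigma\nu=0$ and $\Sigma\psi=\Sigma\hat X$, we have $\Sigma y=\Sigma\eta$. Also, $\hat U$ and $\hat U_{\mathcal K}$ vanish at the same times. So (W) is inherited from $(\hat U_{\mathcal K},\eta)$.

*Condition (F).* Suppose $\hat U_i>0$ on $(s,t]$, and let $v=y(t)-y(s)$. Necessarily $i\in\mathcal K$. For every $k\in\mathcal K$, (2) gives

$$\frac{y_k}{\beta_k}=\frac1\kappa\,\frac{\eta_k}{p_k}+\frac1\kappa\sum_{l\in\mathcal S}\hat X_l-\sqrt n\,\rho\,\iota.$$

Only the first term on the right depends on $k$. So for $j\in\mathcal K$, fairness of $(\hat U_{\mathcal K},\eta)$ gives $v_i/\beta_i\le v_j/\beta_j$. For $j\in\mathcal S$, the definition of $y$ gives directly

$$\frac{v_i}{\beta_i}-\frac{v_j}{\beta_j}\le\frac{|\hat T(t)-\hat T(s)|}{b}-\sqrt n\Big(\rho-\frac{\nu_j}{\beta_j}\Big)(t-s)\le\varepsilon_n.$$

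This proves (4).

Now apply Lemma 1 to (3) and (4). The diverging drifts cancel, leaving the pathwise bound

$$\boxed{\ \|\hat T^n-\hat T\|_\tau\le\frac{\|\hat X^n-\hat X\|_\tau}{b^2}+\frac{\varepsilon_n}{b}.\ } \tag{5}$$

The pair $(\hat U^n,\hat T^n)$ is a measurable function of $\hat X^n$. By Skorokhod's representation theorem [6], a weakly convergent sequence in a separable metric space has a version that converges almost surely. We may therefore assume that $\hat X^n\to\hat X$ locally uniformly, almost surely. Then (5) gives $\hat T^n\to\hat T$, and hence $\hat U^n=\hat X^n-\hat T^n\to\hat U$, in the same sense. ∎

## 6. The limit is well defined

This section uses only Lemmas 1 and 2.

**Proposition 3.** *For continuous $\psi$ with $\psi(0)\ge0$, the ESP has exactly one solution. The solution is continuous, and it is a Lipschitz function of $\psi$ in each norm $\|\cdot\|_\tau$.*

*Proof. Continuity and uniqueness.* Let $\varphi=\psi+\eta$ be a solution. Its jump $v=\varphi(t)-\varphi(t-)=\eta(t)-\eta(t-)$ satisfies (i) and (ii) of Section 4 with $A=\{\varphi(t)\}$.

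Suppose some $v_i>0$. Then $\varphi_i(t)>0$, so (ii) makes every coordinate of $v$ positive, while (i) gives $\Sigma v=0$. This is impossible. Thus $v\le0$, and $\Sigma v\ge0$ forces $v=0$.

So every solution is continuous, and $(\varphi,\eta)$ is fair by Lemma 2(b). Lemma 1, with weights $p$, gives uniqueness and the Lipschitz bound.

*Existence.* By uniqueness it suffices to work on $[0,\tau]$. We approximate $\psi$ by inputs of actual queues.

Given $m\ge1$, choose a Lipschitz path $f$ with $f(0)=0$ and $\|\psi(0)+f-\psi\|_\tau\le1/m$. Choose $c>0$ so that $f+cp\iota$ is nondecreasing. Round each coordinate of $f+cp\iota$ down to a multiple of $1/m$, obtaining a step function $h$.

Run the GPS queue with $\alpha=\beta=p$, $U(0)=\psi(0)$ and $H(t)=h(t/c)$, and observe it at time $ct$. By Lemma 2(a), this gives a fair pair $(u^m,y^m)$ with input $\psi(0)+h-cp\iota$. These inputs converge uniformly to $\psi$ as $m\to\infty$.

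By Lemma 1, $(y^m)$ is uniformly Cauchy. Its limit $\eta$ is continuous with $\eta(0)=0$, and $u^m\to\varphi:=\psi+\eta\ge0$ uniformly.

Suppose $\varphi_i>0$ on $(s,t]$, and let $s<s'<t$. Since $\varphi$ is continuous, $u_i^m>0$ on $[s',t]$ for all large $m$. Apply (F) on $(s',t]$, let $m\to\infty$, and then let $s'\downarrow s$. This proves (F) for $(\varphi,\eta)$. The same argument with $\Sigma\varphi$ in place of $\varphi_i$ proves the equality in (W), and the inequality in (W) passes to the limit directly. By Lemma 2(b), $\varphi$ solves the ESP. ∎

## 7. A by-product: round robin

Ramanan and Reiman [11, Section 1.3] suggest that their approach should extend to round-robin disciplines. For a single server, Lemma 1 gives such an extension at once.

**Corollary.** *Let the $n$th system use any scheduler whose cumulative service $R^n$ makes the pair $(U^n(0)+H^n-R^n,\ \alpha\iota-R^n)$ $q_n$-fair on every bounded time interval, where $q_n=o(\sqrt n)$. Then the theorem holds for these systems, with the same limit.*

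*Proof.* Compare with the GPS queue that has the same initial work and arrivals. The inputs agree, so Lemma 1 gives $\sup_t|R^n(t)-T^n(t)|\le q_n/b=o(\sqrt n)$. ∎

For example, take $\alpha=\beta$ and let the server visit the nonempty buffers cyclically, with no switching time. It serves class $k$ at rate $1$ until that class has received $q\beta_k$ units of work or its buffer empties.

The server never idles while work is present, so (W) holds. Suppose class $i$ is backlogged on $(s,t]$, and $m$ visits to a class $j\ne i$ overlap this interval. Then class $j$ receives at most $mq\beta_j$ units in it. Class $i$ has a full visit between any two of these visits, so it receives at least $(m-1)q\beta_i$. This is (F) with $\varepsilon=q$. So weighted round robin with quantum $o(\sqrt n)$ has the GPS heavy traffic limit, whether or not the load is balanced.

## Appendix. Agreement with the formulation in [11]

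**Cones.** The directions in [11] are $d_k=(e_k-p)/(1-p_k)$ and a positive multiple of $\mathbf 1$, with $p=\beta$ or $p=\beta^{\mathcal K}$. They generate our cones $d(\xi)$. When $|\mathcal K|=1$, both definitions give $d(0)=[0,\infty)$.

**Subcritical classes.** Since $\Sigma\nu=0$, we have $-\nu\in d(0)$ by (i) and (ii), so the projection $\pi(\nu)$ of [11] is $0$. The set $\mathcal S(\nu)$ is then defined there as $\{j:\theta_j>0\}$, where $\nu+\sum_k\theta_kd_k=0$ and $\min_k\theta_k=0$. With $\sigma=\sum_k\theta_k/(1-\beta_k)$, this equation reads

$$\frac{\theta_j}{\beta_j(1-\beta_j)}=\sigma-\frac{\nu_j}{\beta_j}.$$

The condition $\min_k\theta_k=0$ forces $\sigma=\rho$. Hence $\mathcal S(\nu)=\mathcal S$.

**Centering.** In [11] the processes are centered at $\bar U$ and $\bar T=\gamma\iota+\bar u-\bar U$, where $\bar u=\lim U^n(0)/n$ and $\bar U$ is the reflection of $\bar u+\nu\iota$. Here $\bar u=0$, because $U^n(0)/\sqrt n$ converges. Since $-\nu\in d(0)$, it follows that $\bar U=0$ and $\bar T=\gamma\iota$. This is our centering.

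**Hypotheses.** Assumption 2.1 of [11] is our condition on $U(0)$ and $H$. Its Assumption 5.1 states that

$$\frac{U^n(0)}{\sqrt n}\to\hat u\in\mathcal M\ \text{ a.s.},\qquad \hat H^n:=\frac{H^n(n\,\cdot)-n\gamma^n\iota}{\sqrt n}\Rightarrow B,\qquad \sqrt n(\gamma^n-\gamma)\to\hat c,$$

where $B$ is a Brownian motion. Hence

$$\hat X^n=\frac{U^n(0)}{\sqrt n}+\hat H^n+\sqrt n(\gamma^n-\gamma)\iota\ \Rightarrow\ \hat u+B+\hat c\iota,$$

and (2) is exactly the limit in [11, Theorem 5.7]. The law of large numbers in Assumption 4.1 of [11] is not needed.

If $\hat u$ is random, the first two convergences are understood jointly, as they are in [11]; otherwise the law of $\hat u+B$ would be unspecified. Even without this convention the pair is tight, and our theorem applies along every subsequence on which its joint law converges.
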